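\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short computation of limits of tangents]{A short computation of the limits of tangents of a quasi-ordinary hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the description, due to Ara\'ujo and Neto, of the limits of tangents of a quasi-ordinary hypersurface. It rests on one elementary lemma about the gradient of a monomial.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
L\^e and Teissier \cite{LT} showed that the set $\Lambda$ of limits of tangent hyperplanes of a singularity $Y$ is dual to a finite family of subcones of its tangent cone. For a quasi-ordinary hypersurface, $\Lambda$ was determined by Ban \cite{Ban} in the case of a single very special monomial (Definition \ref{very}), and by Ara\'ujo and Neto \cite[Theorems 2.8--2.10]{AN} in general. In related work, Gonz\'alez P\'erez \cite{GP} describes the Jacobian ideal of $Y$ as a monomial ideal on the normalization. We know of no proof of the general description of $\Lambda$ other than that of \cite{AN}.

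\noindent
This paper gives a simpler proof of the full result of Ara\'ujo and Neto, including the tangent cone and the halo (Theorems \ref{less}, \ref{greater} and \ref{equal}). Their topological consequences are recovered in Corollaries \ref{top} and \ref{trivial}.

\noindent
In \cite{AN} the equations of $\Lambda$ are found by solving several systems of linear inequalities and equations recursively. The reverse inclusion uses weighted homogeneous curves with recursively chosen weights, a Jacobian determinant and a density argument. Here Lemma \ref{key} takes the place of both arguments. One half of it looks at a largest coordinate, and the other writes down a sequence with any admissible limit.

\noindent
We keep from \cite{AN} the reduction to the very special monomials, and the idea of approaching the origin one block of variables at a time, with two orders of magnitude in each block. The substitution in Lemma \ref{key} comes from the classical computation of the Legendre transform of a monomial. The three theorems use nothing about quasi-ordinary singularities beyond the parametrization needed to state them, which we now recall.

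\medskip

\noindent
Let $Y=\{f=0\}$ be an irreducible \emph{quasi-ordinary} germ in $(\C^{n+1},0)$. Thus $f\in\C\{x_1,\dots,x_n\}[y]$ is an irreducible Weierstrass polynomial whose discriminant is a monomial times a unit. We leave aside the trivial case $\deg_y f=1$. By the Jung--Abhyankar theorem \cite{Ab}, $f$ has a root $\varphi\in\C\{x_1^{1/r},\dots,x_n^{1/r}\}$ for some $r$. The roots of $f$ are the conjugates of $\varphi$, obtained by multiplying the $x_j^{1/r}$ by $r$-th roots of unity.

\noindent
Monomials have exponents in $\mathbb{Q}_{\ge0}^n$, and divisibility means the coordinatewise order on exponents. By \cite{Li} and \cite[Proposition 1.3]{Gau}, there are unique monomials $N_1,\dots,N_m$ occurring in $\varphi$, each dividing the next, such that:
\begin{enumerate}
\item[(a)] the exponent of any term of $\varphi$ lies in the group generated by $\mathbb{Z}^n$ and the exponents of those $N_i$ that divide the term;
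\item[(b)] the exponent of $N_i$ does not lie in the group generated by $\mathbb{Z}^n$ and the exponents of $N_1,\dots,N_{i-1}$.
\end{enumerate}
These are the \emph{special}, or characteristic, monomials. By (a), the terms of $\varphi$ not divisible by $N_1$ add up to a holomorphic function. As in \cite{AN}, we subtract it from $y$ and assume that $N_1$ divides $\varphi$.

\begin{definition}[\cite{AN}]\label{very}
The \emph{very special} monomials $M_1,\dots,M_g$ are those $N_i$, taken in order, that involve a variable absent from all the preceding ones. In particular $M_1=N_1$.
\end{definition}

\noindent
Write $(\xi:\eta)=(\xi_1:\dots:\xi_n:\eta)$ for the hyperplane $\sum\xi_j\,dx_j+\eta\,dy=0$. The \emph{set of limits of tangents} $\Lambda$ consists of the limits of the hyperplanes $T_qY$ along sequences of smooth points $q\to0$. The \emph{dual} of an irreducible algebraic cone is the closure of the set of linear forms that vanish on its tangent space at some smooth point. Duality is an involution. Following \cite{AN}, we call \emph{halo} of $Y$ the union of the cones dual to the irreducible components of $\Lambda$. Tangent cones are regarded as sets.

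\section{Limits of tangents}

\noindent
For $1\le k\le g$, let the \emph{block} $B_k$ be the set of indices $j$ such that $x_j$ occurs in $M_k$ but not in $M_1,\dots,M_{k-1}$. Let $B_{g+1}$ be the set, possibly empty, of the remaining indices. For $k\le g$, let $\lambda_k\ne0$ be the coefficient of $M_k$ in $\varphi$, and for $j\in B_k$ let $a_j>0$ be the exponent of $x_j$ in $M_k$. Set
\[
a(S)=\sum_{j\in S}a_j,\qquad s=a(B_1),\qquad \supp\xi=\{j:\xi_j\ne0\}.
\]
Let $c$ be the least common denominator of the $a_j$, $j\in B_1$, and write $a_j=d_j/c$ for these $j$.

\noindent
We omit the index of all sequences. In a sequence $x\to0$ every coordinate $x_j$ is nonzero and comes with a choice of logarithm, which defines its fractional powers. A product is given the sum of the logarithms of its factors. Since $c$ and the $d_j$ have no common factor, the factors by which a change of logarithms can multiply $M_1$ are exactly the $c$-th roots of unity.

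\begin{lemma}\label{reduction}
Set $P_j=\lambda_k\,\partial M_k/\partial x_j$ for $j\in B_k$, $k\le g$, and $P_j=0$ for $j\in B_{g+1}$. Then $(\xi:\eta)\in\Lambda$ if and only if there are sequences $x\to0$ and $\tau\in\C^*$ such that
\begin{equation}\label{limit}
\tau\to-\eta,\qquad \tau P_j(x)\to\xi_j\quad(1\le j\le n).
\end{equation}
\end{lemma}

\begin{proof}
We first show that, as $x\to0$,
\begin{equation}\label{gradient}
\partial_j\varphi=(1+o(1))P_j+o(1).
\end{equation}
Let $j\in B_k$, $k\le g$. Write $\varphi=M_kv+M_1h$, where $M_1h$ collects the terms not divisible by $M_k$. As $v(0)=\lambda_k$,
\[
\partial_j(M_kv)=(a_jv+x_j\partial_jv)\,M_k/x_j=(1+o(1))P_j.
\]
If $k=1$, then $h=0$. If $k\ge2$, then $x_j$ is absent from $M_1$ and, by (a), has only integer exponents in $h$. So $\partial_jh$ is bounded and $\partial_j(M_1h)=M_1\partial_jh\to0$. For $j\in B_{g+1}$ this last argument applies to all of $\varphi$. This proves (\ref{gradient}).

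\noindent
The points $(x,\varphi(x))$ with $x_1\cdots x_n\neq0$, for all choices of logarithms, form a dense subset of the smooth part of $Y$, so they suffice to compute $\Lambda$. The tangent hyperplane at such a point is $(\nabla\varphi:-1)$. Hence $(\xi:\eta)\in\Lambda$ if and only if $\tau(\nabla\varphi,-1)\to(\xi,\eta)$ for some sequences $x\to0$ and $\tau\in\C^*$. Since $\tau\to-\eta$ makes $\tau$ bounded, (\ref{gradient}) shows that this is equivalent to (\ref{limit}).
\end{proof}

\begin{remark}
Formula (2.3) of \cite{AN} omits the last term of (\ref{gradient}). That term is needed, for instance, when $\varphi=x_1^{3/2}(1+x_2+x_2^{3/2})$ and $j=2$. As we have just seen, it has no effect on $\Lambda$.
\end{remark}

\begin{lemma}\label{key}
Let $M=\prod_{j\in B}x_j^{a_j}$, with all $a_j>0$, and let $\rho\to0$ be any given sequence in $\C^*$. A vector $\xi\in\C^B$ is the limit of $\rho\,\nabla M(x)$ along some sequence $x\to0$ if and only if $a(\supp\xi)<1$.
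\end{lemma}

\begin{proof}
Set $S=\supp\xi$. The $j$-th component of $\rho\nabla M$ is $a_j\rho M/x_j$.

\noindent
Suppose that $\rho\nabla M\to\xi$ and $a(S)\ge1$. Along a subsequence, all $|x_i|\le 1$ and a fixed $j\in S$ satisfies $|x_j|=\max_{i\in S}|x_i|$. Then $|M|\le|x_j|^{a(S)}\le|x_j|$. Hence $\rho M/x_j\to0$, which contradicts $\xi_j\ne0$.

\noindent
Conversely, suppose that $a(S)<1$. Fix logarithms of $\rho$ and of the $a_j/\xi_j$, $j\in S$, and set
\[
x_j=\frac{a_j}{\xi_j}\,u\quad(j\in S),\qquad x_j=\rho\quad(j\in B\setminus S),
\]
where $u$ is chosen so that $u=\rho M(x)$, that is,
\[
u^{1-a(S)}=\rho^{1+a(B\setminus S)}\prod_{j\in S}(a_j/\xi_j)^{a_j}.
\]
Since $1-a(S)>0$, we can solve for $\log u$, and $u\to0$. Hence $x\to0$. The component $a_j\rho M/x_j$ equals $\xi_j$ if $j\in S$. If $j\notin S$ it equals $a_jM$, which tends to $0$.
\end{proof}

\noindent
For the first block, the factor in front of the gradient in (\ref{limit}) need not tend to $0$. Homogeneity takes care of this.

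\begin{lemma}\label{first}
Let $K\subset\C^{B_1}\times\C$ be the set of limits $(\xi,\eta)$ of $\tau(\lambda_1\nabla M_1(x),-1)$, over all sequences $x\to0$ in $\C^{B_1}$ and $\tau\in\C^*$. Then $K$ is defined by $\eta=0$ if $s<1$, by $a(\supp\xi)<1$ if $s>1$, and by
\begin{equation}\label{cone}
\prod_{j\in B_1}(\xi_j/a_j)^{d_j}=(-\lambda_1\eta)^c
\end{equation}
if $s=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{key} with $\rho=\lambda_1\tau$, we have $(\xi,0)\in K$ if and only if $a(\supp\xi)<1$. This always holds if $s<1$, and it means $\prod\xi_j=0$ if $s=1$. So the statement is true on $\{\eta=0\}$.

\noindent
If $\eta\ne0$, then $(\xi,\eta)\in K$ if and only if $p=-\xi/(\lambda_1\eta)$ is a limit of $\nabla M_1$ at the origin. Notice that $\nabla M_1(tx)=t^{s-1}\nabla M_1(x)$ for $t>0$.

\noindent
Case $s<1$. If $x_j$ is a coordinate of smallest modulus, $|M_1/x_j|\ge|x_j|^{s-1}\to\infty$. So $\nabla M_1$ has no finite limit.

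\noindent
Case $s>1$. The sequences $z\to0$ are exactly the products $tx$ with $t\to0^+$ and $x\to0$ (take $t=\|z\|^{1/2}$). By Lemma \ref{key} with $\rho=t^{s-1}$, the vector $p$ is a limit if and only if $a(\supp p)<1$.

\noindent
Case $s=1$. Equation (\ref{cone}) reads $\prod(p_j/a_j)^{d_j}=1$. Every limit satisfies it, because $\sum d_j=c$ gives $\prod(M_1/x_j)^{d_j}=1$. Conversely, if $p$ satisfies it, set $x_j=a_j/p_j$. Then $M_1(x)^c=1$, so we can choose the logarithms to make $M_1(x)=1$. Now $\nabla M_1(tx)=p$ for all $t>0$.
\end{proof}

\begin{theorem}\label{product}
A point $(\xi:\eta)$ belongs to $\Lambda$ if and only if
\[
(\xi|_{B_1},\eta)\in K,\qquad a(B_k\cap\supp\xi)<1\quad(2\le k\le g),\qquad \xi|_{B_{g+1}}=0.
\]
\end{theorem}

\begin{proof}
For $2\le k\le g$ write $M_k=R_k\prod_{j\in B_k}x_j^{a_j}$. The monomial $R_k$ involves only the earlier blocks and is divisible by $M_1$. We have
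\[
(\tau P_j)_{j\in B_k}=\rho_k\,\nabla\prod_{j\in B_k}x_j^{a_j},\qquad\text{where }\rho_k=\lambda_k\tau R_k\neq0,
\]
and $\rho_k\to0$ whenever $\tau$ converges and the variables of the earlier blocks tend to $0$. So (\ref{limit}) implies the stated conditions, by Lemma \ref{key}.

\noindent
Conversely, assume these conditions. The definition of $K$ provides $\tau$ and the variables of $B_1$. For $k=2,\dots,g$ in turn, the sequence $\rho_k$ is already determined, and Lemma \ref{key} provides the variables of $B_k$. Let the variables of $B_{g+1}$ tend to $0$ in any way. No $P_j$ involves a block later than that of $j$, so (\ref{limit}) holds.
\end{proof}

\noindent
Lemma \ref{first} and Theorem \ref{product} determine $\Lambda$. It remains to put the result in the form given in \cite{AN}. Set
\[
L=B_1\cup\dots\cup B_g\ \text{ if }s>1,\qquad L=B_2\cup\dots\cup B_g\ \text{ if }s\le1.
\]
Let $\mathcal I$ be the family of sets $I\subset L$ that lie in a single block and satisfy $a(I)\ge1$. Let $\mathcal I^*$ be the family of minimal subsets of $L$ that meet every member of $\mathcal I$. For $J\in\mathcal I^*$ consider the equations
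\begin{align}
\xi_j&=0,\qquad j\in J\cup B_{g+1},\label{xi}\\
x_j&=0,\qquad j\in L\setminus J.\label{x}
\end{align}
The statements in \cite{AN} are written for $B_{g+1}=\emptyset$.

\begin{theorem}\label{less}
If $s<1$, the irreducible components of $\Lambda$ are the linear spaces $\Lambda_J$, $J\in\mathcal I^*$, given by $\eta=0$ and $(\ref{xi})$. The halo consists of their duals $V_J$, given by $(\ref{x})$ and $x_j=0$ for $j\in B_1$. The tangent cone is $\{\prod_{j\in B_1}x_j=0\}$.
\end{theorem}

\begin{theorem}\label{greater}
If $s>1$, the irreducible components of $\Lambda$ are the linear spaces $\Lambda_J$, $J\in\mathcal I^*$, given by $(\ref{xi})$. The halo consists of their duals $V_J$, given by $(\ref{x})$ and $y=0$. The tangent cone is $\{y=0\}$.
\end{theorem}

\begin{theorem}\label{equal}
If $s=1$, the irreducible components of $\Lambda$ are the varieties $\Lambda_J$, $J\in\mathcal I^*$, given by $(\ref{cone})$ and $(\ref{xi})$. The halo consists of their duals $V_J$, given by $(\ref{x})$ and
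\begin{equation}\label{tangent}
y^c=\lambda_1^c\prod_{j\in B_1}x_j^{d_j}.
\end{equation}
The tangent cone is the hypersurface $(\ref{tangent})$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{less}, \ref{greater} and \ref{equal}]
The inequalities $a(B_k\cap\supp\xi)<1$, for the blocks $B_k\subset L$, say that $\{j\in L:\xi_j=0\}$ meets every $I\in\mathcal I$. Equivalently, this set contains some $J\in\mathcal I^*$. Hence $\Lambda=\bigcup_J\Lambda_J$, by Lemma \ref{first} and Theorem \ref{product}. No $\Lambda_J$ contains another, because the sets $J$ are minimal.

\noindent
If $s\ne1$, then $\Lambda_J$ is linear, hence irreducible, and its dual is its annihilator $V_J$. If $s=1$, the affine cone over $\Lambda_J$ is $K\times\C^{L\setminus J}\times\{0\}$. The set $K\cap\{\eta\ne0\}$ is dense in $K$, since $\eta$ does not divide the polynomial defining $K$. By the proof of Lemma \ref{first}, this set is the image of the connected manifold $\C^*\times\C^{B_1}$ under the holomorphic map
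\[
(\tau,\log x)\mapsto\tau(\lambda_1\nabla M_1(x),-1).
\]
These values are the nonzero conormal vectors of the cone (\ref{tangent}) in $\C^{B_1}\times\C$ along its dense subset $y\ne0$. So $K$ is irreducible and dual to that cone. The dual of a product of cones is the product of the duals. Therefore $\Lambda_J$ is irreducible, with dual $V_J$.

\noindent
Finally, $f=\prod_i(y-\varphi_i)$, where the $\varphi_i$ are the conjugates of $\varphi$. The part of lowest degree of $\varphi_i$ is $\omega_i\lambda_1M_1$, of degree $s$, and the $\omega_i$ run through the $c$-th roots of unity, possibly with repetitions. So the initial form of $y-\varphi_i$ is $-\omega_i\lambda_1M_1$ if $s<1$, is $y$ if $s>1$, and is $y-\omega_i\lambda_1M_1$ if $s=1$. The initial form of $f$ is the product of these forms, which gives the three tangent cones.
\end{proof}

\noindent
For the corollaries, which are also due to Ara\'ujo and Neto, assume that $Y$ is singular. Call the coordinates \emph{normalized} if $N_1$ is not of the form $x_j^{\alpha}$ with $\alpha<1$. Lipman proved that normalized coordinates exist \cite[Appendix]{Gau}. Gau \cite{Gau} proved that in such coordinates the embedded topological type of $Y$ determines the special monomials, up to the order of the variables.

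\begin{corollary}\label{top}
In normalized coordinates, and up to the order of the variables, $\Lambda$ is determined by the embedded topological type together with the tangent cone. The topological type alone suffices if $s\ne1$, and in particular if the tangent cone is a hyperplane.
\end{corollary}

\begin{proof}
Besides the special monomials, the equations of $\Lambda$ involve only $\lambda_1^c$, and only when $s=1$. In that case $\lambda_1^c$ can be read off from the tangent cone (\ref{tangent}). This cone is not a hyperplane, since $c\ge2$ by (b).
\end{proof}

\begin{corollary}\label{trivial}
In normalized coordinates, $\Lambda$ is a single point if and only if $a_j\ge1$ for all $j\in B_1\cup\dots\cup B_g$. This property therefore depends only on the embedded topological type of $Y$.
\end{corollary}

\begin{proof}
If $s\le1$, then $B_1$ has at least two elements, by (b) and the normalization. So some $a_j<1$, and $\Lambda$ is infinite because $\dim K=\#B_1\ge2$. If $s>1$, then $\Lambda$ contains $(0:1)$. By Lemma \ref{first} and Theorem \ref{product}, it contains another point exactly when some $a_j<1$.
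\end{proof}

\end{document}
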